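\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\cA{\mathcal A}
\def\cH{\mathcal H}
\def\cT{\mathcal T}
\def\eps{\varepsilon}
\def\TS{\mathrm{TS}}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}

\begin{document}

\title{Linearized Navier-Stokes around a stable boundary layer profile: maximal growth rate and optimal semigroup bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Navier-Stokes equations with viscosity $\sqrt\nu$, linearized around a monotone boundary layer that is stable for the Euler equations. Grenier and Nguyen bounded the semigroup, in a boundary layer norm, by $\nu^{-1/4}e^{\gamma_1\nu^{1/4}t}$. They assumed that the profile is analytic and that all growth rates are $O(\nu^{1/4})$.

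We prove this spectral assumption for all smooth, exponentially convergent profiles of this kind, and we compute the maximal growth rate to leading order. It need not be the Tollmien-Schlichting rate. We then reduce the loss, uniformly in the wave number, to $\nu^{-1/8-\epsilon}$, and to $\nu^{-1/8}|\log\nu|$ under a mild condition at infinity. The exponent $1/8$ is optimal for every profile, and the logarithm is necessary whenever $U''$ has an interior zero.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $U_s=(U(z),0)$ be a shear flow in the half plane $x\in\mathbb R$, $z\ge0$. We consider
\beq\label{NS}
\partial_tv+U_s\cdot\nabla v+v\cdot\nabla U_s+\nabla p=\sqrt\nu\,\Delta v,\qquad \nabla\cdot v=0,\qquad v_{|z=0}=0,
\eeq
as $\nu\to0$. The profile is smooth and satisfies, for some $\eta>0$,
\beq\label{H}
U(0)=0,\qquad U'>0,\qquad |U^{(k)}(z)|\le C_ke^{-\eta z}\quad(k\ge1).
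\eeq
Its limit at infinity is denoted by $U_+$. We also assume that $U$ is \emph{stable for Euler}: the Rayleigh equation
\beq\label{Ray}
(U-c)\Delta_\alpha\phi=U''\phi,\qquad \Delta_\alpha=\partial_z^2-\alpha^2,
\eeq
has no nonzero solution in $H^2\cap H^1_0$ with $\alpha>0$ and $\Im c>0$. Viscosity destabilizes such profiles. Our aim is to determine how fast the solutions of \eqref{NS} can grow.

\subsection{Spectral approach}

The Fourier mode $e^{i\alpha x}\omega(t,z)$ of the vorticity solves $\partial_t\omega=L_\alpha\omega$, where
$$
L_\alpha\omega=\sqrt\nu\Delta_\alpha\omega-i\alpha U\omega+i\alpha U''\phi,\qquad \Delta_\alpha\phi=\omega,\qquad\phi(0)=\phi'(0)=0 .
$$
By conjugation it suffices to take $\alpha>0$. With $e_\alpha(z)=e^{-\alpha z}$, the no-slip condition reads $\int_0^\infty e_\alpha\omega=0$. On this subspace of $L^2$, $L_\alpha$ generates an analytic semigroup. Following \cite{GN1}, we set
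\beq\label{g0}
\gamma_0=\lim_{\nu\to0}\ \nu^{-1/4}\sup\{\Re\lambda:\ \lambda\text{ is an eigenvalue of some }L_\alpha\}.
\eeq

\subsection{Earlier results}

The Tollmien-Schlichting instability is classical in physics \cite{DR,Smith}. Grenier, Guo and Nguyen \cite{GGN} constructed the corresponding eigenvalues, which have $\Re\lambda\sim\nu^{1/4}$; see \cite{CWZ2} for the neutral curves.

The work closest to ours is that of Grenier and Nguyen \cite{GN1}. For analytic profiles, and assuming $\gamma_0<\infty$, their Theorem 2.5 bounds $e^{L_\alpha t}$ in a boundary layer norm by
\beq\label{GNbound}
C\big(1+\alpha^2\nu^{-1/4}\chi_{\{\alpha\ll1\}}\big)\,e^{\gamma_1\nu^{1/4}t-\frac14\alpha^2\sqrt\nu t},\qquad\gamma_1>\gamma_0 .
\eeq
Uniformly in $\alpha$, the loss is $\nu^{-1/4}$. Bounds of this type are the linear input for nonlinear instability \cite{GN3}.

The range $\alpha\sim\nu^{1/8}$ was revisited in \cite{GN2}. For analytic concave profiles and small $\alpha$, Bian and Grenier \cite{BG} showed that the largest growth rate has order $\nu^{1/4}$. They split the solution into the unstable mode and a decaying part, whose prefactor is a negative power of $\nu$. Unconditional bounds for all $\alpha$ were obtained for strongly concave profiles in \cite{GMM,CWZ1}, with the growth rate $C\alpha^{2/3}\nu^{1/6}$. This is much larger than $\nu^{1/4}$ once $\alpha\gg\nu^{1/8}$.

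\subsection{Outline of the method}

As in \cite{CLWZ,CWZ1}, we first solve the Orr-Sommerfeld equation with zero vorticity at the wall, and then restore the no-slip condition. Energy methods for this equation usually rest on Rayleigh's weight $1/U''$ \cite{AH,CWZ1}, which is singular where $U''$ vanishes. We use the weight $U''$ on the adjoint equation instead. The resolvent then defines analytic functions with positive imaginary part. This gives a lower bound on the Evans function, and also bounds on the resolvent integrated along the spectrum.

\section{Main results}

\subsection{The maximal growth rate}

Stability for Euler forces $U''\le0$ (Proposition \ref{prop-Toll}), but $U''$ may vanish. Two mechanisms then produce growth rates of order $\nu^{1/4}$.

The first is the Tollmien-Schlichting wave. For $\Im\zeta\ge0$ let
$$
W_\zeta(x)=Ai\big(e^{i\pi/6}(x-\zeta)\big),\qquad \cT(\zeta)=\int_0^\infty xW_\zeta\,dx\Big/\int_0^\infty W_\zeta\,dx .
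$$
Up to normalization, $\cT$ is the Tietjens function, and $\zeta-\cT(\zeta)=A$ is the classical lower branch dispersion relation \cite{DR,Smith}. We define the universal constant
$$
\gamma_\TS=\sup\big\{A^{1/2}\,\Im\zeta:\ A>0,\ \Im\zeta>0,\ \zeta-\cT(\zeta)=A\big\}.
$$

The second comes from \emph{neutral modes}. By this we mean nonzero solutions $\phi\in H^2\cap H_0^1$ of \eqref{Ray} with $\alpha>0$, $c=U(z_c)$, $z_c>0$ and $U''(z_c)=0$. Every interior zero of $U''$ carries such a mode. We set
$$
\gamma(\phi)=\sqrt{\frac{\alpha}{2c}}\ |\phi'(0)|^2\Big(\int_0^\infty\frac{|U''||\phi|^2}{(U-c)^2}\,dz\Big)^{-1},\qquad \gamma_{\rm N}=\sup_\phi\gamma(\phi),
$$
with $\gamma_{\rm N}=0$ if $U''<0$ on $(0,\infty)$.

\begin{theorem}\label{theo-spec}
Let $U$ satisfy \eqref{H} and be stable for Euler. Then the limit \eqref{g0} exists, is finite, and equals
$$
\gamma_0=\max\Big\{\gamma_\TS\frac{U'(0)^{3/2}}{U_+},\ \gamma_{\rm N}\Big\}.
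$$
\end{theorem}

\begin{remark}\label{rem-ex}
The second term can be the larger one, even for analytic profiles. Let $U=3-(z^2+2z+3)e^{-z}$, so that $U''=-(z-1)^2e^{-z}$. Let $U_n=U+V_n$, where $V_n''=-n^{-7}(z-1)^2e^{-z/n^2}$ and $V_n(0)=V_n'(\infty)=0$. Then $V_n'(0)\to0$ and $V_n(\infty)\to\infty$, so the first term tends to zero. On the other hand, $U_n''/(U_n-U_n(1))^j$ converges uniformly for $j=1,2$. The neutral mode $\phi_n$ given by the ground state of $-\partial_z^2+U_n''/(U_n-U_n(1))$ therefore converges, and $\gamma(\phi_n)$ has a positive limit.
\end{remark}

\subsection{Semigroup bounds}

Fix $P>1$ and $0<\beta<\eta/6$. We use the boundary layer norm of \cite{GN1},
$$
\|\omega\|_{\rm bl}=\sup_{z\ge0}\frac{|\omega(z)|}{\varrho(z)},\qquad \varrho(z)=e^{-\beta z}\Big(1+\frac{1}{\delta(1+z/\delta)^{P}}\Big),\qquad\delta=\nu^{1/8}.
$$
Data are always required to satisfy $\int e_\alpha\omega=0$. The condition at infinity mentioned in the abstract is
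\beq\label{T}
|U''|\le C(1+z)^CU' .
\eeq
It holds for $1-e^{-z}$, $\tanh z$, the error function, the Blasius profile, and the profiles of Remark \ref{rem-ex}.

\begin{theorem}\label{theo-semi}
Let $U$ be as in Theorem \ref{theo-spec}, and let $\gamma_1>\gamma_0$ and $\epsilon>0$. There are $C,\nu_0>0$ such that, for all $\nu\le\nu_0$, $\alpha>0$ and $t\ge0$,
\begin{align}
\|e^{L_\alpha t}\omega\|_{\rm bl}&\le CK\,e^{\gamma_1\nu^{1/4}t-\frac12\alpha^2\sqrt\nu t}\|\omega\|_{\rm bl},\label{main}\\
\|e^{L_\alpha t}\omega\|_{L^1}&\le C\nu^{-\epsilon}e^{\gamma_1\nu^{1/4}t-\frac12\alpha^2\sqrt\nu t}\|\omega\|_{\rm bl}.\label{mainL1}
\end{align}
Here one may take
\begin{itemize}
\item[(i)] $K=\nu^{-1/8-\epsilon}$ in all cases;
\item[(ii)] $K=\nu^{-1/8}|\log\nu|$ if \eqref{T} holds;
\item[(iii)] $K=\nu^{-\beta/\eta}(1+\alpha^{4/3}\nu^{-1/6})$ if $\alpha\le1$.
\end{itemize}
\end{theorem}

The left side of \eqref{mainL1} controls the velocity in $L^\infty$. The next theorem shows that the loss in \eqref{main} cannot be avoided.

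\begin{theorem}\label{theo-opt}
Let $U$ be as in Theorem \ref{theo-spec}, and fix $\gamma_1>\gamma_0$. Let $K(\alpha,\nu)$ be the supremum over $t\ge0$ of $e^{-\gamma_1\nu^{1/4}t}\|e^{L_\alpha t}\|_{{\rm bl}\to{\rm bl}}$. For each fixed $\alpha>0$ we have $K(\alpha,\nu)\gtrsim\nu^{-1/8}$ as $\nu\to0$. If $\alpha$ is the wave number of a neutral mode, then $K(\alpha,\nu)\gtrsim\nu^{-1/8}|\log\nu|$.
\end{theorem}

\begin{remark}
In particular the prefactor in \eqref{GNbound} cannot be independent of $\nu$ when $\alpha\sim1$. At these wave numbers the viscous sublayer has thickness $\nu^{1/4}$, as in \cite{GN4}, whereas the norm allows only $\nu^{1/8}$.
\end{remark}

\begin{remark}
Some points are not settled here. If $U''<0$ on $(0,\infty)$, a factor $|\log\nu|$ separates (ii) from the lower bound. For long waves, (iii) lowers the power of $\alpha\nu^{-1/8}$ in \eqref{GNbound} from $2$ to $4/3$, but it costs a power of $\nu$, which is small with $\beta$. Thus for $\alpha\lesssim\nu^{1/8}$ we weaken the hypotheses of \eqref{GNbound} without recovering its constant. We do not discuss $z$-derivatives.
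\end{remark}

After rescaling we may assume $U'(0)=U_+=1$, and we do so from now on.

\section{The Rayleigh equation}

\begin{lemma}\label{lem-reg}
Let $\alpha\ge0$ and $c=U(z_c)$ with $z_c\ge0$. Let $\phi\in W^{2,1}_{\rm loc}$ solve \eqref{Ray} on a closed interval with endpoint $z_c$, and assume $\phi(z_c)=0$. Then $\phi=\frac{\phi'(z_c)}{U'(z_c)}(U-c)F$, where $F\ge1$, and $F=1$ if $\alpha=0$.
\end{lemma}

\begin{proof}
The quotient $\psi=\phi/(U-c)$ solves $((U-c)^2\psi')'=\alpha^2(U-c)^2\psi$, and $(U-c)^2\psi'=(U-c)\phi'-U'\phi$ vanishes at $z_c$. Hence
$$\psi(z)=\psi(z_c)+\alpha^2\int_{z_c}^z(U(y)-c)^{-2}\int_{z_c}^y(U-c)^2\psi\ dy.$$
This is a Volterra equation with a nonnegative, locally bounded kernel.
\end{proof}

The next statement is Tollmien's criterion \cite{Toll}; see \cite{Lin,HMH} for rigorous versions. We include a proof that allows degenerate zeros of $U''$.

\begin{proposition}\label{prop-Toll}
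A profile satisfying \eqref{H} is stable for Euler if and only if $U''\le0$. Every zero $z_c>0$ of $U''$ carries a neutral mode.
\end{proposition}

\begin{proof}
Concave profiles are stable by Rayleigh's criterion. For the rest, let $\Re c$ vary in a compact subset of $(0,1)$, with $\Im c>0$ and $\alpha\ge0$. Let $\phi=e^{-\alpha z}\chi$ solve \eqref{Ray} with $\chi(\infty)=1$, and set $D(\alpha,c)=\phi(0)$.

Put $R(z)=-\int_z^\infty U''/(U-c)$. An integration by parts shows that $R$ has only a logarithmic singularity, and extends continuously to $\Im c=0$ with values in $L^2(e^{\eta z}dz)$. The pair $(\phi,\phi'-R\phi)$ solves a linear system with coefficients $1$, $\pm R$, $\alpha^2-R^2$. So this pair, and $D$, extend continuously to $\Im c=0$.

For $\alpha=0$ we have $D=-c/(1-c)$. For large $\alpha$, we integrate $\chi''-2\alpha\chi'=R'\chi$ by parts:
\begin{align*}
\chi'&=R\chi+\int_z^\infty e^{-2\alpha(y-z)}R(\chi'-2\alpha\chi)\,dy,\\
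\chi-1&=-\int_z^\infty R\Big(e^{-2\alpha(y-z)}\chi+\frac{1-e^{-2\alpha(y-z)}}{2\alpha}\chi'\Big)dy.
\end{align*}
This gives $\|\chi'\|_2\lesssim\|\chi\|_\infty$, and then $\|\chi-1\|_\infty\lesssim\alpha^{-1/2}$.

Now let $c=U(z_c)$ be real and $\alpha>0$. Then $\phi$ is real on $[z_c,\infty)$. By Lemma \ref{lem-reg}, $\phi(z_c)\ne0$, so $\phi(z_c)>0$ by continuity from large $\alpha$. On $[0,z_c)$ we have $\Im R=-\pi U''(z_c)/U'(z_c)$. Thus $\Im\phi$ solves \eqref{Ray} there, vanishes at $z_c$, and has slope $\phi(z_c)\Im R$ at that point. By Lemma \ref{lem-reg}, $\Im D$ has the sign of $U''(z_c)$.

If $U''(z_c)=0$, then $D(\cdot,c)$ is real and changes sign, which gives a neutral mode. Suppose that $U''(z_1)>0$ for some $z_1>0$. Since $U'\to0$, there is $z_2>z_1$ with $U''(z_2)<0$. For large $\alpha_1$, $D$ winds once around zero along the boundary of $[0,\alpha_1]\times[U(z_1),U(z_2)]$. This remains true when $c$ is shifted slightly upwards. So $D$ has a zero with $\alpha>0$ and $\Im c>0$.
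\end{proof}

\section{The Airy operator}

\subsection{Notation}

Set $Q=-U''\ge0$ and $q=\sqrt Q$, so that $\int Q=\int zQ=1$. Let $G=(-\Delta_\alpha)^{-1}$ with the Dirichlet condition. Its kernel satisfies
\beq\label{G}
0\le G(z,y)\le\min(z,y,\alpha^{-1}),\qquad|\partial_zG|,\ |\partial_yG|\le e^{-\alpha|z-y|}.
\eeq
We fix $\gamma>0$ and write
$$
\mu=\sqrt\nu=\delta^4,\quad\Lambda=\log\frac1\mu,\quad\kappa=\frac\mu\alpha,\quad\ell=\kappa^{1/3},\quad\sigma=\frac{\gamma\sqrt\mu}{\alpha}+\frac{\mu\alpha}2 .
$$
Throughout, $\mu$ is small. Constants may depend on $U,\gamma,\beta,P$, but not on $\mu$, $\alpha$, the spectral parameter, or time. We write $A\lessapprox B$ if $A\le C_\epsilon\mu^{-\epsilon}B$ for every $\epsilon>0$. Weighted geometric means of the two terms of $\sigma$ give
\beq\label{par}
\sigma\gtrsim\mu^{3/4},\quad \kappa/\sigma\lesssim\min(\delta^2,\alpha^{-2},\alpha\sigma),\quad\ell^2\lesssim\mu^{1/12}\sigma,\quad\ell\lesssim\mu^{-1/3}\sigma .
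\eeq
The functions $U'$ and $1-U$ are nonincreasing. The Landau-Kolmogorov inequality on $[z,\infty)$ therefore gives $|U^{(k)}|\le C_{k,\epsilon}\min(U',1-U)^{1-\epsilon}$. Together with \eqref{H}, this yields
\beq\label{LK}
(1+z)^2|U^{(k)}|\lessapprox\min(U',1-U)+\mu,\qquad k\ge1 .
\eeq

Writing $\omega(t)=e^{-\mu\alpha^2t}w(\tau)$ with $\tau=\alpha t$, we obtain
\beq\label{weq}
(\partial_\tau+iU-\kappa\partial_z^2)w=iQGw,\qquad\int e_\alpha w=0,\qquad w_{|\tau=0}=f .
\eeq
The transform $\hat w=i\int_0^\infty e^{ic\tau}w\,d\tau$ solves the Orr-Sommerfeld equation
\beq\label{OS}
(\cA-QG)\hat w=f,\qquad\cA=\cA_c=U-c+i\kappa\partial_z^2 .
\eeq
The spectral parameter of $L_\alpha$ is $\lambda=-i\alpha c-\mu\alpha^2$. \emph{We always assume $\Im c\ge\sigma/2$.}

Let $S(\tau)$ be the semigroup of $\kappa\partial_z^2-iU$, and $\cA^{-1}$ the inverse of $\cA$, both with the Dirichlet condition. The heat semigroup dominates $S$, so $|\cA^{-1}g|\le(\Im c-\kappa\partial_z^2)^{-1}|g|$. In particular $\cA^{-1}$ has norm $O(1/\Im c)$ on the space
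$$\cH=L^2\big((1+z)^{-2}dz\big),$$
which contains $L^2$ and $L^\infty$.

\subsection{Pointwise bounds}

The local size and the local length scale of $\cA$ are
$$
m(z)=|U-c|+\ell\,U'^{2/3},\qquad d(z)=\sqrt{\kappa/m(z)}\lesssim\min(\delta,\alpha^{-1}).
$$
At the wall we write $m_0=m(0)=|c|+\ell$ and $h=d(0)\le\ell$. By \eqref{LK} and the change of variable $z\mapsto U(z)$,
\beq\label{intm}
\int\frac{U'}m\lesssim\Lambda,\qquad\int\frac{|U^{(k)}|}{m^2}\lessapprox\frac1\sigma\quad(k\ge1).
\eeq

We shall argue by rescaling. Take a sequence of parameters with $\mu\to0$, and points $z_n\ge0$. In the variable $x$ defined by $z=z_n+d(z_n)x$, the operator $\cA/m(z_n)$ is $i\partial_x^2+V_n$, with $V_n=(U-c)/m(z_n)$. We have $m/m(z_n)=|V_n|+(V_n')^{2/3}$, and $|V_n''|\lessapprox\delta(1+V_n')$ by \eqref{LK}. Along a subsequence, $V_n$ therefore converges in $C^1_{\rm loc}$ to an affine function, and the limiting equation is
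\beq\label{lim}
iv''+(a+bx)v=0,\qquad\Im a\le0,\quad b\ge0,\quad|a|+b^{2/3}=1 .
\eeq
Its solutions satisfy $(|v|^2)''\ge2|v'|^2$. A bounded solution on $\mathbb R$ is thus constant, hence zero. A nonzero bounded solution on $[x_0,\infty)$ satisfies $(|v|^2)'(x_0)<0$, so it does not vanish at $x_0$.

\begin{lemma}\label{lem-Airy}
There is $\theta>0$ with the following property. If $p>0$ satisfies $d|p'|\le\theta p$, and $g\in\cH$ satisfies $|g|\le p$, then $|\cA^{-1}g|\lesssim p/m$.
\end{lemma}

\begin{proof}
By approximation we may assume that $g$ has compact support and that $\inf p>0$. Then $m|\cA^{-1}g|/p$ is bounded. If the lemma fails, there are sequences with $\mu,\theta\to0$, and functions $\Psi$ with $\Psi(0)=0$, $\sup m|\Psi|/p=1$ and $\sup|\cA\Psi|/p\to0$. Rescale at points $z_n$ where $m|\Psi|/p\ge1/2$. Then $p/p(z_n)\to1$ locally uniformly in $x$. A subsequence of $m(z_n)\Psi/p(z_n)$ converges to a nonzero bounded solution of \eqref{lim}, either on $\mathbb R$ or on a half line with zero boundary value. This is impossible.
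\end{proof}

For fixed large $R$, the weight $\varrho$ is comparable to $e^{-\beta z}(1+\delta^{-1}(R+z/\delta)^{-P})$, whose logarithmic derivative is at most $\beta+P/(R\delta)$ in modulus. Lemma \ref{lem-Airy} and the heat kernel then give
\beq\label{free}
|\cA^{-1}f|\lesssim\frac{\varrho}{|U-c|},\qquad|S(\tau)f|\lesssim e^{\sigma\tau/2}\varrho\qquad\text{if }|f|\le\varrho .
\eeq

\subsection{The fast mode}

Let $W$ be the decaying solution of $\cA W=0$ with $W(0)=1$. Let $k=k(c)=\sqrt{-ic/\kappa}$, so that $\Re k\ge|k|/\sqrt2$.

\begin{lemma}\label{lem-W}
We have $|W|\lesssim(1+z/h)^{-4}$, and $\|W-e^{-kz}\|_1\lesssim h^2/|c|$ if $|c|\ge\ell$. Along a subsequence of any sequence with $\mu\to0$, $W(hx)$ converges to a bounded solution $W_\infty$ of \eqref{lim} with $W_\infty(0)=1$. Moreover
\beq\label{nonzero}
\int_0^\infty e^{-\lambda x}W_\infty\,dx\ne0\qquad\text{for all }\lambda\ge0 .
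\eeq
\end{lemma}

\begin{proof}
The function $|W|^2$ is convex, hence nonincreasing, and it does not vanish. The rescalings of $W/W(z_n)$ are therefore bounded on $x\ge0$. Subsequences converge to bounded solutions of \eqref{lim}, whose modulus has negative slope at $0$. This proves the convergence, and also that $-\Re(W'/W)\gtrsim1/d$. On $[0,1]$ we have $U'\simeq1$, so $m\gtrsim m_0$ on at least half of any interval $[0,z]$ with $z\le1$. Thus $\int_0^zdy/d\gtrsim\min(z,1)/h+(z-1)_+$, which gives the decay. The $L^1$ bound follows from $(\partial_z^2-k^2)(W-e^{-kz})=iUW/\kappa$.

If $b=0$, then $W_\infty=e^{-\sqrt{ia}\,x}$ and \eqref{nonzero} is clear. If $b>0$, a dilation turns $W_\infty$ into a multiple of $A_0'(x-\zeta)$, where $\Im\zeta\ge0$ and $A_0(z)=\int_{e^{i\pi/6}z}^\infty Ai$. We use the following known fact \cite[Section 8]{CLWZ}: \emph{on $\Im z\le0$, $A_0$ has no zeros and $\Re(A_0'/A_0)<0$.} So $|A_0(x-\zeta)|$ is strictly decreasing in $x$, and
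$$-\int_0^\infty e^{-\lambda x}A_0'(x-\zeta)\,dx=A_0(-\zeta)-\lambda\int_0^\infty e^{-\lambda x}A_0(x-\zeta)\,dx\ne0.\qedhere$$
\end{proof}

The Airy asymptotics give $\cT(\zeta)\sim(-i\zeta)^{-1/2}$ as $\zeta\to\infty$ with $\Im\zeta\ge0$. By Rouch\'e's theorem, $\zeta-\cT(\zeta)=A$ has a root $A+A^{-1/2}(e^{i\pi/4}+o(1))$ for large $A$. Hence
\beq\label{TSlow}
\gamma_\TS\ge1/\sqrt2 .
\eeq

\section{Adjoint Orr-Sommerfeld solutions}

For $g\in\cH$ we study the transposed problem
\beq\label{adj}
\cA\Psi=g+\Theta,\qquad\Theta=GQ\Psi,\qquad\Psi(0)=0 .
\eeq
To a solution we associate
$$
B_c(g,\tilde g)=\int Q\Psi\,\overline{\tilde g},\qquad[g]_c^2=\Im c\,\|q\Psi\|_2^2+\kappa\|q\Psi'\|_2^2+\kappa\int|Q''||\Psi|^2 .
$$
Multiply the conjugate of \eqref{adj} by $Q\Psi$ and integrate. Since $\int Q\Psi\bar\Theta=\|\Theta'\|_2^2+\alpha^2\|\Theta\|_2^2$ is real, we get a viscous form of Rayleigh's identity:
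\beq\label{Rid}
\Im B_c(g,g)=\Im c\,\|q\Psi\|_2^2+\kappa\|q\Psi'\|_2^2-\frac\kappa2\int Q''|\Psi|^2 .
\eeq

\subsection{Positivity}

The last term of \eqref{Rid} is negligible, even where $Q$ vanishes. Set $r=\mu^{1/50}$.

\begin{lemma}\label{lem-comm}
Let $F\in L^2$, $\Theta=G(qF)$ and $\psi=\cA^{-1}\Theta$. Then
$$\kappa\int|Q''||\psi|^2\lesssim r\sigma\big(\|F\|_2^2+\|q\psi\|_2^2\big).$$
\end{lemma}

\begin{proof}
By \eqref{G}, $L:=\|\Theta'\|_\infty\lesssim(1+\alpha)^{-1/2}\|F\|_2$. Lemma \ref{lem-Airy} with $p=|\Theta|+C\delta L$ gives $m|\psi|\lesssim|\Theta|+\delta L\le(1+z)L$. By \eqref{par}, the set where $|Q''|\le\mu^{10}$ contributes $O(\mu^3\sigma L^2)$.

Suppose that $|Q''(z)|>\mu^{10}$. Then $z\lesssim\Lambda$. On $[z,z+r]$, $Q$ differs from its Taylor polynomial of degree $600$ by $O(\mu^{12})$. Since norms on polynomials of bounded degree are equivalent, there is an interval $I\subset[z,z+r]$ of length $\simeq r$ on which $Q\gtrsim r^2|Q''(z)|$. Let $\chi$ be a bump function adapted to $I$, with integral one. Since $\kappa r^{-2}\lesssim\sigma\lesssim m$ and $U'$ is nonincreasing,
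$$
|\Theta(z)|\le rL+\Big|\int\psi\,\cA\chi\Big|\lesssim rL+\frac{m(z)+rU'(z)}{r^{3/2}|Q''(z)|^{1/2}}\|q\psi\|_2 .
$$
These points therefore contribute at most a constant times
$$
\kappa r^2L^2\int\frac{|Q''|}{m^2}+\frac{\kappa}{r^3}\Big(\Lambda+r^2\int\frac{U'^2}{m^2}\Big)\|q\psi\|_2^2 .
$$
By \eqref{intm} and $\kappa\lesssim\alpha\sigma^2$, the first term is $\lessapprox r^2\sigma\|F\|_2^2$. Since $U'/m\le1/\ell$, the coefficient of $\|q\psi\|_2^2$ is $\lesssim\Lambda(\kappa r^{-3}+\ell^2r^{-1})$. By \eqref{par}, this is $\lesssim r\sigma$.
\end{proof}

We also need the free solution $\Psi^0=\cA^{-1}g$, and
$$
\varpi=\frac{1-U+\mu}{(1+z)^2},\qquad H(c)=B_c(g,g)+\int\varpi\Psi^0\bar g .
$$
By \eqref{LK}, $|U^{(k)}|+|\varpi'|\lessapprox\varpi$ for $k\ge1$.

\begin{proposition}\label{prop-pos}
Problem \eqref{adj} has a unique solution, which is analytic in $c$. It satisfies
\beq\label{pos}
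(1-Cr)[g]_c^2\le\Im B_c(g,g)+Cr\sigma\int(Q+|Q''|)|\Psi^0|^2\le\Im H(c)
\eeq
and $\|q\Psi\|_2\lesssim\|g\|_\cH/\Im c$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem-comm} with $F=q\Psi$ and $\psi=\Psi-\Psi^0$. With \eqref{Rid} and $\kappa\lesssim r\sigma$, this gives the first inequality. The second follows from
$$
\Im\int\varpi\Psi^0\bar g=\int\varpi\big(\Im c\,|\Psi^0|^2+\kappa|\partial_z\Psi^0|^2\big)+\kappa\Re\int\varpi'\Psi^0\overline{\partial_z\Psi^0}\ \ge\ \frac\sigma4\int\varpi|\Psi^0|^2 .
$$
Hence $\Im c\,\|q\Psi\|_2^2\lesssim\|q\Psi\|_2\|g\|_\cH+\|g\|_\cH^2/\Im c$, which is the last bound. Finally, \eqref{adj} is equivalent to $(1-q\cA^{-1}Gq)(q\Psi)=q\Psi^0$ in $L^2$, and $Gq$ is compact. The Fredholm alternative completes the proof.
\end{proof}

\subsection{Integrated resolvent bounds}

Integrals in $s$ or $c$ are taken along horizontal lines. The following weight will measure the effect of vorticity far from the wall:
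$$J(c)=\int_0^\infty\frac{e^{-\beta y/2}}{|U(y)-c|}\,dy .$$
Let $\Lambda_*=\Lambda$ if \eqref{T} holds. Otherwise let $\Lambda_*=\mu^{-\epsilon}$, with $\epsilon>0$ fixed and arbitrarily small.

\begin{proposition}\label{prop-int}
We have $J(c)\lessapprox|1-c|^{-1}$. On each of the lines $\Im s=\sigma/2$ and $\Im s=\sigma$,
\beq\label{int}
\int[g]_s^2\,ds\lesssim\|g\|_\cH^2,\quad\int\frac{[g]_s^2}{|1-s|}\,ds\lessapprox\|g\|_\cH^2,\quad\int[g]_s^2J(s)\,ds\lesssim\Lambda_*\|g\|_\cH^2 .
\eeq
Moreover there are Hermitian forms $D_s$ such that, for $\Im c>\sigma/2$,
\beq\label{rep}
B_c(g,\tilde g)=\int_{\Im s=\sigma/2}\frac{D_s(g,\tilde g)}{s-c}\,ds,\qquad|D_s(g,\tilde g)|\le[g]_s[\tilde g]_s .
\eeq
\end{proposition}

\begin{proof}
Take first $c=1+i\eps$ with $\eps\ge2\sigma$. Put $v=1-U+\eps$ and $p=Q+\delta^{1/2}\varpi$, so that $\kappa|p'/p|^2\lessapprox\delta\eps$. Multiply \eqref{adj} by $-p\bar\Psi$, integrate, and add the real and imaginary parts. This gives
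$$
\frac12\int pv|\Psi|^2+\|\Theta'\|_2^2\le2\int p|\Psi||g|+2\delta^{1/2}\int\varpi|\Psi||\Theta| .
$$
Since $\varpi/v\le(1+z)^{-2}$, Hardy's inequality allows us to absorb the last term. Hence $|B_c(g,g)|\lesssim\int p|g|^2/v$. The same argument applies to $\Psi^0$, with $p=\varpi$ and without $\Theta$. Therefore
$$
|H(1+i\eps)|\lesssim\Xi(\eps)\|g\|_\cH^2,\qquad\Xi(\eps)=\sup_z\frac{(1+z)^2(Q+\varpi)}{1-U+\eps}.
$$
The function $\Im H$ is harmonic, bounded and nonnegative on $\Im c\ge\sigma/2$. Poisson's formula and \eqref{pos} give
\beq\label{loc}
\int_{|s-1|\le\eps}[g]_s^2\,ds\lesssim\eps\,\Xi(\eps)\|g\|_\cH^2 .
\eeq
We have $\eps\Xi(\eps)\lesssim1$, and $\Xi\lessapprox1$ by \eqref{LK}. The first bound in \eqref{int} follows by letting $\eps\to\infty$, and the second by dyadic summation.

To bound $J$, let now $\eps=|1-c|$. We have $1-U(y)\le\int_0^\infty\min(U'(y),Ce^{-\eta z})\,dz$, and hence $1/U'\lesssim(1-U)^{-1}\log\frac2{1-U}$. Where $1-U\le\eps/2$ we use $|U-c|\ge\eps/2$, and elsewhere we integrate in the variable $U$. This gives
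\beq\label{Jb}
J(c)\lesssim\frac1\eps\sup_{1-U\le\eps/2}e^{-\beta y/4}+\Lambda\sup_{1-U\ge\eps/2}\frac{e^{-\beta y/2}}{1-U}\log\frac{2}{1-U}\lessapprox\frac1\eps .
\eeq
The third bound in \eqref{int} follows when $\Lambda_*=\mu^{-\epsilon}$.

Under \eqref{T}, $U'$ decreases by at most a factor two on $[z,z+(2+z)^{-C}]$, for a larger $C$. Thus $U'+Q\lesssim(1+z)^C(1-U)$ and $\log\frac2{1-U}\lesssim(1+z)^C$, again for a larger $C$. The first inequality and \eqref{H} give $\Xi(\eps)\lesssim\log^C(2+1/\eps)$. The second and \eqref{Jb} give $J\le C_A\Lambda\eps^{-1}\log^{-A}(2+1/\eps)$ for every $A$. Dyadic summation of \eqref{loc} then yields the third bound with $\Lambda_*=\Lambda$.

Finally, let $D_s$ be the polarization of $\pi^{-1}\Im B_s(g,g)$. Its bound follows from \eqref{Rid}. For $\tilde g=g$, the two sides of \eqref{rep} are analytic, have the same imaginary part by Poisson's formula, and tend to zero as $\Im c\to\infty$. So they are equal, and the general case follows by polarization.
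\end{proof}

\section{The Evans function}

From now on $\Psi$ and $\Theta$ denote the solution of \eqref{adj} with $g=e_\alpha$. We set
$$
E=-i\kappa\Psi'(0)=\int W(e_\alpha+\Theta),\qquad M=\Theta'(0)=B_c(e_\alpha,e_\alpha),\qquad N=\sup_{z>0}\frac{|\Theta(z)|}z .
$$
The two expressions for $E$ agree by integration by parts. Likewise,
\beq\label{Green}
\int\Psi\,(\cA-QG)\psi=\int e_\alpha\psi-E\,\psi(0),\qquad\psi\in H^2 .
\eeq
By transposition of Proposition \ref{prop-pos}, equation \eqref{OS} has a unique solution for each prescribed value of $\hat w(0)$. By \eqref{Green}, this solution satisfies the no-slip condition exactly when
\beq\label{wall}
E\,\hat w(0)=-\int f\Psi .
\eeq
So $E$ is an Evans function: its zeros give the eigenvalues, and all other $c$ give points of the resolvent set.

By Lemma \ref{lem-Airy}, $|\cA^{-1}e_\alpha|\lesssim1/m$. Hence \eqref{pos}, \eqref{intm} and \eqref{G} give
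\beq\label{MN}
(1-Cr)\,\Im c\,\|q\Psi\|_2^2\le\Im M+1,\qquad|M|\le\|q\Psi\|_2,\qquad|M|\le N\lesssim\frac{\|q\Psi\|_2}{\sqrt{1+\alpha}} .
\eeq

\subsection{Lower bound}

\begin{proposition}\label{prop-E}
Consider a sequence of parameters with $\mu\to0$, $\Im c\ge\sigma$ and $E=o(h+h^2N)$. Along a subsequence, $\limsup\alpha\Im c/\sqrt\mu$ is at most $\gamma_\TS$, or at most $\gamma(\phi)$ for some neutral mode $\phi$.
\end{proposition}

\begin{proof}
We pass to subsequences freely.

\emph{Step 1: size of the parameters.} We have $E=\int We_\alpha+O(h^2N)$, and $\alpha h$ is bounded. Lemma \ref{lem-W} therefore forces $hN\gtrsim1$. Then \eqref{MN} gives $\Im c\,\|q\Psi\|_2^2\lesssim N$ and $(1+\alpha)\Im c\lesssim1/N\lesssim h$. Put $F=\Psi/N$. Since $\sigma\gtrsim\sqrt{\kappa/\alpha}$ and $h=\sqrt{\kappa/m_0}$, we find
\beq\label{size}
m_0\lesssim\frac{\alpha}{(1+\alpha)^2},\qquad hN+\|qF\|_2^2\lesssim\frac h\sigma\lesssim\sqrt{\frac\alpha{m_0}} .
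\eeq
So $c$ tends to a real number $c_*$. Either $m_0\to0$, or $m_0\simeq\alpha\simeq1$. In both cases $\kappa\to0$.

\emph{Step 2: compactness.} We claim that $(1+z)QF$ is weakly relatively compact in $L^1$. If $m_0\simeq1$, this holds because $qF$ is bounded in $L^2$. If $m_0\to0$, then $m\gtrsim\ell$ and $d\lesssim\ell$ everywhere, and $|\cA F|\lesssim z+\ell$. Lemma \ref{lem-Airy} with $p=z+C\ell$ gives
\beq\label{Fb}
|F|\lesssim1+z\quad\text{for }z\ge Cm_0,\qquad|F|\lesssim m_0/m\quad\text{for }z\le Cm_0 .
\eeq
On the set $|U-c|\le m_0^2$ we use instead $\|qF\|_2^2\lesssim1/m_0$, which follows from \eqref{size}. Thus $\int_0^{Cm_0}Q|F|\lesssim m_0^{1/2}+m_0\log(1/m_0)\to0$, and the claim follows.

By the definition of $N$ and \eqref{G}, $1\le\sup_z\int e^{-\alpha|z-y|}Q|F|\,dy$. The claim therefore excludes $\alpha\to\infty$, and $\alpha\to\alpha_*\ge0$. The functions $\Theta/N=GQF$ are uniformly bounded and converge in $C^1_{\rm loc}([0,\infty))$. Their limit $\phi$ satisfies $\phi(0)=0$ and $\sup|\phi|/z=1$, and it decays at infinity if $\alpha_*>0$.

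On $\{Q>0\}$, $F$ is bounded in $L^1_{\rm loc}$, so $\kappa F''\to0$ in distributions there. Hence $(U-c_*)\lim QF=Q\phi$. In other words, $\phi$ solves \eqref{Ray} with parameters $\alpha_*,c_*$.

By the $C^1$ convergence, $\Theta(hx)=hMx+o(hN)$ for fixed $x$. Lemma \ref{lem-W} and dominated convergence turn the hypothesis on $E$ into
\beq\label{disp}
1+hMT=o(hN),\qquad T=\int xW_\infty\Big/\int W_\infty .
\eeq
In both cases below this will give $-1/(hM)\to T$. Dividing the first inequality of \eqref{MN} by $h|M|^2$ then yields
\beq\label{ImT}
\limsup\frac{\Im c}{h}\,\frac{\|q\Psi\|_2^2}{|M|^2}\le\Im T .
\eeq

\emph{Step 3: the case $m_0\to0$.} Here $c_*=0$. By Lemma \ref{lem-reg}, $\alpha_*=0$ and $\phi=F_*U$, where $F_*$ is a constant of modulus one. Thus $QF\rightharpoonup F_*Q$ and $M/N\to F_*$, and \eqref{disp} gives $-1/(hM)\to T$.

Take $\psi=Q$ in \eqref{Green}. Since $U-GQ=\alpha^2GU$, we get
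\beq\label{testQ}
\int Q\Psi\,(\alpha^2GU-c)=\int Qe_\alpha-Q(0)E-i\kappa\int Q''\Psi .
\eeq
We have $0\le\alpha GU\le z$ and $\alpha GU\to z$ locally uniformly, because $\alpha^2G1=1-e_\alpha$ and $G(1-U)$ is bounded. Also $|c|+\ell\lesssim\alpha$ by \eqref{size}. The last two terms of \eqref{testQ} are $O(\ell^2N)$, by the hypothesis on $E$ and \eqref{Fb}. So $M(\alpha-c)=1+o(\alpha N)$, where we used $\alpha N\gtrsim hN\gtrsim1$. It follows that
$$c=\alpha+hT+o(\alpha).$$

Suppose that $\alpha/\ell\to A<\infty$. Then $A>0$, $c/\ell\to\zeta$ and $hT/\ell\to\cT(\zeta)$. Hence $\zeta-\cT(\zeta)=A$, and $\alpha\Im c/\sqrt\mu\to A^{1/2}\Im\zeta\le\gamma_\TS$.

Suppose that $\alpha/\ell\to\infty$. Then $c\sim\alpha$, $h\sim\sqrt\mu/\alpha$, and $(a,b)=(-1,0)$ in \eqref{lim}. So $T=e^{i\pi/4}$. By \eqref{ImT}, \eqref{MN} and \eqref{TSlow}, $\limsup\alpha\Im c/\sqrt\mu\le1/\sqrt2\le\gamma_\TS$.

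\emph{Step 4: the case $m_0\simeq1$.} Here $\alpha_*>0$, $c_*\ne0$, $hN\simeq1$, and $T=e^{\pm i\pi/4}$ with the sign of $c_*$. So again $-1/(hM)\to T$, and \eqref{ImT} forces $c_*>0$. The weak limit of $qF$ in $L^2$ is $q\phi/(U-c_*)$. If $c_*\ge1$, then $U''/(U-c_*)\ge0$, and \eqref{Ray} gives $\phi=0$. Therefore $c_*=U(z_c)$ with $z_c>0$.

By Lemma \ref{lem-reg}, $\phi(z_c)\ne0$. Since $q\phi/(U-c_*)\in L^2$, it follows that $Q(z_c)=0$. So $\phi$ is a neutral mode. Finally $M/N\to\phi'(0)$ and $h\sim\sqrt{\mu/(\alpha_*c_*)}$. By weak lower semicontinuity, \eqref{ImT} gives $\limsup\alpha\Im c/\sqrt\mu\le\gamma(\phi)$.
\end{proof}

An immediate consequence is that, if $\gamma>\max(\gamma_\TS,\gamma_{\rm N})$, then
\beq\label{Elow}
|E|\gtrsim h(1+hN)\qquad\text{for all }\alpha>0\text{ and }\Im c\ge\sigma .
\eeq

\subsection{Proof of Theorem \ref{theo-spec}}

An eigenvalue with $\Re\lambda\ge\gamma\sqrt\mu$ gives a zero of $E$ with $\Im c\ge\sigma$ and $\alpha\Im c\ge\Re\lambda$. By Proposition \ref{prop-E}, with $\gamma$ small, the upper limit in \eqref{g0} is finite and at most $\max(\gamma_\TS,\gamma_{\rm N})$.

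It remains to produce eigenvalues. Below, $\zeta$ ranges over a compact subset of the open upper half plane, and $\gamma$ is so small that $\Im c\ge\sigma$.

\emph{Tollmien-Schlichting waves.} Fix $A>0$, and take $\alpha=A^{3/4}\delta=A\ell$ and $c=\ell\zeta$. For $F=\ell\Psi$, Proposition \ref{prop-pos} shows that $qF$ is bounded in $L^2$. As in Steps 2 and 3, every weak limit of $QF$ is a constant multiple $F_*Q$, and \eqref{testQ} gives $(A-\zeta)F_*=1$. Hence, boundedly,
$$
\frac E\ell\to\frac{\int W_\zeta}{W_\zeta(0)}\Big(1+\frac{\cT(\zeta)}{A-\zeta}\Big).
$$
The limit is not identically zero, since $\cT$ is bounded. By Hurwitz's theorem, each root of $\zeta-\cT(\zeta)=A$ with $\Im\zeta>0$ yields eigenvalues with $\Re\lambda/\sqrt\mu\to A^{1/2}\Im\zeta$.

\emph{Neutral modes.} Let $\phi$ be a real neutral mode with parameters $\alpha,c_*$, and take $c=c_*+\sqrt\mu\,\zeta$. Then $\sqrt\mu\,q\Psi$ is bounded in $L^2$. As in Step 2, every limit of $\sqrt\mu\,\Theta$ solves \eqref{Ray} and vanishes at $0$. Since $U''/(U-c_*)$ is smooth, this limit is a multiple of $\phi$.

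To identify it, take $\psi=Q\phi/(U-c_*)$ in \eqref{Green}. Since $G\psi=\phi$,
$$
-\zeta\sqrt\mu\int\Psi\psi+i\kappa\int\Psi\psi''=\phi'(0)-E\psi(0).
$$
Here $E=O(\sqrt\mu)$. Also $m\gtrsim\ell$, so $\kappa\|\Psi\|_\infty\lesssim\ell^2/\sqrt\mu\to0$. With $I=\int Q\phi^2/(U-c_*)^2$ and $h_*=e^{i\pi/4}(\alpha c_*)^{-1/2}$, we conclude that
\beq\label{neutral}
\sqrt\mu\,\Theta\to-\frac{\phi'(0)}{\zeta I}\,\phi\ \text{ in }C^1_{\rm loc},\qquad\frac{E}{\sqrt\mu}\to h_*\Big(1-\frac{h_*\phi'(0)^2}{\zeta I}\Big).
\eeq
The last limit vanishes at a point where $\alpha\Im\zeta=\gamma(\phi)$. Hurwitz's theorem gives eigenvalues with $\Re\lambda/\sqrt\mu\to\gamma(\phi)$. This proves Theorem \ref{theo-spec}.

\section{Semigroup bounds for Navier-Stokes}

We take $\gamma=\gamma_1$, so that \eqref{Elow} holds. Let $w$ solve \eqref{weq}, with $|f|\le\varrho$ and $\int e_\alpha f=0$. Since $\sigma\tau-\mu\alpha^2t=\gamma_1\nu^{1/4}t-\frac12\alpha^2\sqrt\nu t$, we must show that
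$$|w|\lesssim Ke^{\sigma\tau}\varrho,\qquad\|w\|_1\lessapprox e^{\sigma\tau}.$$
The semigroup is analytic, and the half plane $\Im c\ge\sigma$ contains no spectrum. We may therefore invert the transform on the line $\Im c=\sigma$. In what follows, $c$ lies on this line and $s$ lies on $\Im s=\sigma/2$.

\subsection{Decomposition of the vorticity}

We write
$$
w=S(\tau)f+w^{\rm b}+w^{\rm in},\qquad w^{\rm in}=i\int_0^\tau S(\tau-\tau')QGw(\tau')\,d\tau' .
$$
The boundary part $w^{\rm b}$ solves $(\partial_\tau+iU-\kappa\partial_z^2)w^{\rm b}=0$, with zero initial value and with boundary value $w(\tau,0)$. Its transform is $b(c)W$, where $b=\hat w(0)$ is given by \eqref{wall}.

We have $\int f\Psi=\int(e_\alpha+\Theta)\cA^{-1}f$. Using $\cA(e_\alpha-W)=(U-c+i\kappa\alpha^2)e_\alpha$ and $\int e_\alpha f=0$, we obtain $b=-(a_0+a_1+a_2)/E$, where
$$
a_0=\frac{\int fW}{c+i\ell},\qquad a_1=\frac{\int(U+i\ell+i\kappa\alpha^2)e_\alpha\,\cA^{-1}f}{c+i\ell},\qquad a_2=\int\Theta\,\cA^{-1}f .
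$$
Let $G_y=G(\cdot,y)$, so that $\Theta(y)=B_c(e_\alpha,G_y)$. We introduce
$$
p_0(y)=y^{1/2}(1+y),\qquad p_1(y)=(y+\mu)(1+y),\qquad n_j(s)=\int_0^\infty\frac{[\partial_yG_y]_s}{p_j(y)}\,dy .
$$
Since $[\cdot]_s$ is a seminorm and $p_j$ is increasing, $[G_y]_s\le p_j(y)n_j(s)$. The functions $e_\alpha$ and $\partial_yG_y$ have norm $O((1+\alpha)^{-1/2})$ in $\cH$. By Minkowski's inequality, each of $[e_\alpha]_s$, $n_0(s)$ and $n_1(s)/\Lambda$ satisfies the bounds \eqref{int}, with $(1+\alpha)^{-1}$ in place of $\|g\|_\cH^2$.

We shall use that $\int(1+y)^2\varrho\lesssim1$ and $(y+\delta)(1+y)\varrho\lesssim e^{-\beta y/2}$. We also need three elementary integrals. With $\tilde U=U+\ell+\sigma$ and $j\in\{\frac12,1\}$,
\beq\label{elem}
\int\frac{dc}{m_0^j|U-c|}\lesssim\frac\Lambda{\tilde U^j},\quad\int\frac{dc}{|c|^{1/2}|U-c|}\lesssim\frac{\Lambda}{U^{1/2}},\quad\int\frac{dc}{|s-c||1-c|}\lesssim\Lambda+\frac\Lambda{|1-s|}.
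\eeq
For the first, note that $m_0+|U-c|\gtrsim\tilde U$, and that $\log(\tilde U/\sigma)\lesssim\Lambda$ by \eqref{par}. The other two are proved in the same way.

\subsection{Bounds in $L^1$}

Let $\hat w^0=\cA^{-1}f+bW$. We have $\mu N\lesssim\mu/\sigma\lesssim1$. By \eqref{Elow} and \eqref{free},
$$
\int p_1|bW|\lesssim(h+\mu)h|b|\lesssim\int\frac{(h+\mu)(1+Ny)}{1+hN}\frac{\varrho\,dy}{|U-c|}\lesssim\int\frac{(\delta+y)\varrho\,dy}{|U-c|} .
$$
Hence $\int p_1|\hat w^0|\lesssim J(c)$.

Now $(\cA-QG)\hat w^{\rm in}=QG\hat w^0$ and $\hat w^{\rm in}(0)=0$. By duality,
$$\int\hat w^{\rm in}g=\int B_c(g,G_y)\,\hat w^0(y)\,dy.$$
Proposition \ref{prop-int}, \eqref{elem} and the Cauchy-Schwarz inequality give
\beq\label{win}
\int\Big|\int\hat w^{\rm in}g\Big|\,dc\lessapprox\iint\frac{[g]_s\,n_1(s)}{|s-c||1-c|}\,ds\,dc\lessapprox\|g\|_\cH .
\eeq
Therefore $\|(1+z)w^{\rm in}\|_2\lessapprox e^{\sigma\tau}$. The same computation, with $g=e_\alpha$ and with $\cA^{-1}f$ in place of $\hat w^0$, gives
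\beq\label{a2}
\int|a_2|\,dc\lessapprox(1+\alpha)^{-1}.
\eeq
For the other two terms we have, since $\kappa\alpha^2\lesssim\sigma$,
\beq\label{a01}
|a_0|\lesssim\frac{h}{\delta m_0},\qquad|a_1|\lesssim\int\frac{\tilde Ue_\alpha\varrho}{m_0|U-c|}\,dy .
\eeq
So $\int|a_0|\,dc\lesssim\delta^{-1}\sqrt{\kappa/\sigma}\lesssim1$ and $\int|a_1|\,dc\lesssim\Lambda$. Since $|E|\gtrsim h$, it follows that
\beq\label{L1}
\int\|bW\|_1\,dc\lessapprox1,\qquad\|w(\tau)\|_1\lessapprox e^{\sigma\tau}.
\eeq
This proves \eqref{mainL1}.

\subsection{Vorticity at the wall}

\begin{proposition}\label{prop-wall}
We have $|w(\tau,0)|\lesssim\Lambda_*\mu^{-1/2}e^{\sigma\tau}$.
\end{proposition}

\begin{proof}
Call a function of $c$ \emph{acceptable} if its inverse transform obeys this bound. It suffices that its $L^1(dc)$ norm be $O(\Lambda_*\mu^{-1/2})$. We have
\beq\label{Ek}
|E^{-1}-k|\lesssim m_0^{-1}+\alpha+N .
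\eeq
Indeed, if $|c|\le\ell$, both terms on the left are $O(1/\ell)$. If $|c|\ge\ell$, then $|k|\simeq1/h$, and $|E-1/k|\lesssim h^2(|c|^{-1}+\alpha+N)$ by Lemma \ref{lem-W}.

\emph{The term $a_0/E$.} We compare it with $\frac kc\int fe^{-kz}$. Up to sign, the latter is the transform of $(\pi\kappa\tau)^{-1/2}\int fe^{-z^2/4\kappa\tau}$, which is bounded by $\|f\|_\infty\lesssim1/\delta$. By Lemma \ref{lem-W}, \eqref{Ek} and \eqref{par}, the difference is at most a constant times
$$
\frac1{\delta|c|}\min\Big(1,\ \frac\ell{|c|}+h\alpha+hN\Big)\lesssim\frac1{\delta|c|}\min\Big(1,\ \frac1\mu\sqrt{\frac\sigma{|c|}}\Big).
$$
Its integral is $O(\Lambda/\delta)$.

\emph{The term $a_1/E$.} By \eqref{a01} and \eqref{elem},
$$
\int\frac{|a_1|}h\,dc\lesssim\frac\Lambda{\sqrt\mu}\int(\alpha\tilde U)^{1/2}e_\alpha\varrho\,dy .
$$
The last integral is bounded, because $\alpha\tilde U\lesssim\alpha y+1+(\alpha\delta)^2$ and $\int e_\alpha\varrho\lesssim(1+\alpha\delta)^{-1}$.

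\emph{The term $(E^{-1}-k)a_2$.} By \eqref{a2}, $(\ell^{-1}+\alpha)\int|a_2|\,dc\lessapprox\mu^{-1/3}$. Moreover $|a_2|\lesssim NJ$, and $N^2\lesssim[e_\alpha]_c^2/(\alpha\sigma)$ by \eqref{MN}. Since $\alpha\sigma\gtrsim\sqrt\mu$, \eqref{int} gives $\int N|a_2|\,dc\lesssim\Lambda_*\mu^{-1/2}$. By \eqref{Ek}, this term is acceptable.

\emph{The term $ka_2$.} By \eqref{rep},
$$
k(c)a_2=\iint D_s(e_\alpha,G_y)\Big(\frac{k(c)-k(s)}{s-c}+\frac{k(s)}{s-c}\Big)(\cA_c^{-1}f)(y)\,dy\,ds,
$$
and $|D_s(e_\alpha,G_y)|\le[e_\alpha]_s\,n_0(s)\,p_0(y)$. The first fraction has modulus $1/(\kappa|k(c)+k(s)|)\lesssim(\kappa|c|)^{-1/2}$. By \eqref{elem}, its contribution has $L^1(dc)$ norm
$$
\lesssim\frac\Lambda{\sqrt\kappa}\int[e_\alpha]_s\,n_0(s)\,ds\int\frac{p_0\varrho}{U^{1/2}}\,dy\lesssim\frac{\Lambda}{\sqrt\kappa(1+\alpha)}\le\frac\Lambda{\sqrt\mu}.
$$

For the second fraction we invert exactly. By the resolvent identity, $\cA_c^{-1}f/(s-c)$ is the transform of $\cA_s^{-1}(e^{-is\tau}f-S(\tau)f)$. By \eqref{free}, this function is $O(e^{\sigma\tau/2}\varrho/|U-s|)$. Next,
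$$
|s|^{1/2}\int\frac{p_0\varrho}{|U-s|}\,dy\lesssim1+J(s).
$$
Indeed, where $|U-s|\ge(|s|+U)/4$ we have $|s|^{1/2}p_0/|U-s|\lesssim(1+y)^{3/2}$. Elsewhere $|s|\lesssim U\le y$, so $|s|^{1/2}p_0\varrho\lesssim e^{-\beta y/2}$. The contribution of the second fraction at time $\tau$ is therefore
$$
\lesssim\frac{e^{\sigma\tau/2}}{\sqrt\kappa}\int[e_\alpha]_s\,n_0(s)\,(1+J(s))\,ds\lesssim\frac{\Lambda_*e^{\sigma\tau/2}}{\sqrt\kappa(1+\alpha)},
$$
which is acceptable.
\end{proof}

\subsection{Proof of Theorem \ref{theo-semi}}

\subsubsection*{All wave numbers}

The function $|w^{\rm b}|$ is a subsolution of the heat equation. By Proposition \ref{prop-wall} and the maximum principle,
\beq\label{wb}
|w^{\rm b}|\lesssim\Lambda_*\delta^{-2}e^{\sigma\tau-z\sqrt{\sigma/\kappa}}\lesssim\Lambda_*\delta^{-1}e^{\sigma\tau}\varrho .
\eeq
For the interior part, \eqref{G} and \eqref{L1} give $|QGw|\lessapprox\alpha^{-1}e^{\sigma\tau-\eta z}$. Since $\alpha\sigma\gtrsim\sqrt\mu$, Duhamel's formula yields
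\beq\label{rough}
|w^{\rm in}|\lessapprox\mu^{-1/2}e^{\sigma\tau-\eta z}.
\eeq
Now restart Duhamel's formula at time $(\tau-\tau_0)_+$, where $\tau_0=\alpha\mu^{-1/5}$. We use the $L^2$ bound on $w^{\rm in}$ and $\|S(\tau_0)\|_{L^2\to L^\infty}\lesssim(\kappa\tau_0)^{-1/4}$. This gives
$$
\|w^{\rm in}\|_\infty\lessapprox\big((\kappa\tau_0)^{-1/4}+\tau_0/\alpha\big)e^{\sigma\tau}=2\mu^{-1/5}e^{\sigma\tau}.
$$
Interpolating with \eqref{rough}, we get $e^{\beta z}|w^{\rm in}|\lessapprox\mu^{-\frac15-\frac{3\beta}{10\eta}}e^{\sigma\tau}$. Since $\beta<\eta/6$, this implies $e^{\beta z}|w^{\rm in}|\lesssim\delta^{-1}e^{\sigma\tau}$. Together with \eqref{free} and \eqref{wb}, this proves (i) and (ii). In particular $\|w\|_\infty\lessapprox\delta^{-2}e^{\sigma\tau}$.

\subsubsection*{Long waves}

Let $\alpha\le1$. Put $\varphi=Gw$ and $u=\varphi'+\alpha\varphi$. Then $u'=\alpha u-w$, $u(0)=0$ and $|u|\le\|w\|_1$. Applying $\alpha-\partial_z$ to both sides, one checks that
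\beq\label{ueq}
(\partial_\tau+iU-\kappa\partial_z^2)u=i(U'\varphi-\Pi),\qquad\Pi=2\alpha\int_z^\infty e^{-\alpha(y-z)}U'\varphi\,dy .
\eeq
At $z=0$ this is the vorticity boundary condition $\kappa(w'+\alpha w)=-i\Pi$; compare \cite{Mae}. Hence $\kappa|w'(\tau,0)|\lessapprox(\alpha+\sigma)e^{\sigma\tau}$.

We apply Duhamel's formula for the Neumann problem over a time $\tau_0=(\alpha+\sigma)^{-1}$. We use \eqref{L1}, the bound $|QGw|\lesssim\|w\|_1$, and, if $\tau\le\tau_0$, the bound $\|f\|_\infty\lesssim1/\delta$. This gives
$$
e^{-\sigma\tau}|w(\tau,0)|\lessapprox\frac1\delta+\frac1{\sqrt{\kappa\tau_0}}+\sqrt{\frac{\tau_0}\kappa}\,(\alpha+\sigma)+\tau_0\lesssim\frac1\delta\Big(1+\frac\alpha\delta\Big).
$$
As in \eqref{wb}, $|w^{\rm b}|\lessapprox(1+\alpha/\delta)e^{\sigma\tau}\varrho$.

For $w^{\rm in}$ we use a cancellation known for the Prandtl equation \cite{AWXY,MW}. Let $\xi=Q/(U'+\mu)$. By \eqref{LK}, $\xi$ and its derivatives are $\lessapprox(1+z)^{-2}$. From \eqref{ueq},
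$$
(\partial_\tau+iU-\kappa\partial_z^2)(w^{\rm in}-\xi u)=i\xi\Pi+i\mu\xi\varphi+\kappa(2\xi'u'+\xi''u).
$$
Recall that $\mu\le\sigma$, $\kappa\lesssim\delta^2\sigma$ and $|u'|\lessapprox\delta^{-2}e^{\sigma\tau}$. So the term $\xi u$, its initial value, and all sources except $i\xi\Pi$ contribute $\lessapprox e^{\sigma\tau}$ to $\|w^{\rm in}\|_\infty$.

The remaining contribution has transform $\cA^{-1}(\xi\hat\Pi)$. Let $X(c)=\int|\hat\varphi'|(1+z)^{-2}dz$, so that $|\hat\varphi(y)|\le(1+y)^2X$. Then $|\xi\hat\Pi|\lessapprox\alpha X(U'+\mu)$, as one sees by splitting the integral in \eqref{ueq} at $y=C\Lambda$. By Lemma \ref{lem-Airy},
$$
|\cA^{-1}(\xi\hat\Pi)|\lessapprox\alpha X\,\frac{U'+\mu}{m}\lesssim\Big(1+\frac\alpha\ell\Big)\frac{X}{1+|c|}.
$$
We have $\hat\varphi'=\int\partial_zG\,\hat w$ and $|\partial_zG|\le1$. Hence \eqref{free}, \eqref{win} and \eqref{L1} give $\int X(1+|c|)^{-1}dc\lessapprox1$. Thus $\|w^{\rm in}\|_\infty\lessapprox(1+\alpha/\ell)e^{\sigma\tau}$. Since $\alpha/\ell=(\alpha/\delta)^{4/3}=\alpha^{4/3}\nu^{-1/6}$, interpolation with \eqref{rough} proves (iii).

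\subsection{Proof of Theorem \ref{theo-opt}}

Fix $\alpha$. Let $f$ satisfy $|f|\lesssim\varrho$ and $\int e_\alpha f=0$, and let $\Im c\ge4\sigma$. By the definition of $K(\alpha,\nu)$, we have $|\hat w(0)|\lesssim K(\alpha,\nu)/(\delta\Im c)$. With \eqref{wall}, this gives
\beq\label{Klow}
K(\alpha,\nu)\gtrsim\frac{\delta\,\Im c}{|E|}\Big|\int f\Psi\Big| .
\eeq

First take $c=i$. Then $h\simeq\sqrt\mu$ and $N\lesssim1$, so $|E|\lesssim\sqrt\mu$. Let $f=(\cA-QG)\chi$ with $\chi\in C_c^\infty(0,\infty)$. Then
$$
\int f\Psi=\int e_\alpha\chi,\qquad\int e_\alpha f=\int\chi\,\big(Ue_\alpha-GQe_\alpha+i(\kappa\alpha^2-1)e_\alpha\big).
$$
The functions $e_\alpha$ and $Ue_\alpha-GQe_\alpha$ are linearly independent, because $-\Delta_\alpha$ maps them to $0$ and $2\alpha U'e_\alpha$. So we can choose $\chi$, bounded in a fixed two-dimensional space, such that the two integrals equal $1$ and $0$. Then \eqref{Klow} gives $K(\alpha,\nu)\gtrsim\delta/\sqrt\mu=\nu^{-1/8}$.

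Now let $\phi$ be a neutral mode with parameters $\alpha$ and $c_*=U(z_c)$. Take $c=c_*+\sqrt\mu\,\zeta$ with $\zeta=5i\gamma_1/\alpha$. Let $\chi_1\ge0$ be supported in $[z_c+\ell,z_c+2]$ and equal to $1/(z-z_c)$ on $[z_c+2\ell,z_c+1]$, with $|\chi_1^{(j)}|\lesssim(z-z_c)^{-1-j}$. Since $\kappa=\ell^3$, the function $\cA\chi_1$ is bounded.

Let $\chi_2\ge0$ be a fixed bump function supported in $z>z_c$. We choose a number $\lambda=O(1)$ so that $f=\cA(\chi_1+\lambda\chi_2)$ satisfies $\int e_\alpha f=0$. We have $\phi'(0)\phi(z_c)\ne0$, so \eqref{neutral} gives
$$
\Big|\int f\Psi\Big|=\Big|\int(\chi_1+\lambda\chi_2)(e_\alpha+\Theta)\Big|\gtrsim\frac{\Lambda}{\sqrt\mu},\qquad|E|\lesssim\sqrt\mu\simeq\Im c .
$$
By \eqref{Klow}, $K(\alpha,\nu)\gtrsim\Lambda\delta/\sqrt\mu\simeq\nu^{-1/8}|\log\nu|$. This completes the proof.

\end{document}
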